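\documentclass[leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumerate}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{{\mathbf R}}
\def\dd{\,\mathrm d}
\def\1{{\mathbf 1}}
\newcommand{\D}{\mathbf{D}}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\title[Non-uniqueness from smooth data for QNS]{Non-uniqueness of finite energy weak solutions from smooth data for Quantum Navier--Stokes equations with density dependent viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that finite energy weak solutions of three-dimensional quantum Navier--Stokes equations can fail to be unique although the initial datum is smooth, there is no external force and there is no vacuum. The Bohm potential and the pressure are the standard ones. The viscosity coefficients are smooth functions of the density which we construct, and which differ from the usual linear law only on an arbitrarily short interval. The solution develops an asymptotically self-similar singularity of Leray type with bounded density, and then has two different continuations. Both are smooth outside one space-time point, and both satisfy the energy equality and the BD entropy bound. Data with this behavior are dense in the energy space. The result also holds for Korteweg fluids with constant capillarity.
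\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with uniqueness for the following system in $(0,T)\times\R^3$,
\begin{equation}\label{eq:NSK}
\begin{cases}
\partial_t\rho+\dive(\rho u)=0,\\
\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla p(\rho)=\dive\mathbb S+\dive\mathbb K,
\end{cases}
\end{equation}
where the density $\rho$ tends to $1$ and the velocity $u$ tends to $0$ as $|x|\to\infty$. The viscous and capillary stresses are
\[
\mathbb S=h(\rho)\D u+g(\rho)\dive u\,\mathbb I,\qquad
\mathbb K=\Big(\rho\mathcal M+\frac12k(\rho)|\nabla\rho|^2\Big)\mathbb I-k(\rho)\nabla\rho\otimes\nabla\rho .
\]
Here $\D u$ is the symmetric gradient and $\mathcal M=k\Delta\rho+\frac12k'|\nabla\rho|^2$, so that $\dive\mathbb K=\rho\nabla\mathcal M$. The functions $p,k,h,g$ are smooth on $(0,\infty)$, with $k>0$, $h>0$ and $g\ge0$. The energy is
\[
E(t)=\int_{\R^3}\mathcal E\dd x,\qquad \mathcal E=\frac12\rho|u|^2+\frac12k(\rho)|\nabla\rho|^2+F(\rho),
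\]
where $F''=p'/\rho$ and $F(1)=F'(1)=0$. Quantum fluids correspond to
\begin{equation}\label{eq:quantum}
k(\rho)=\frac{\kappa^2}{\rho},\qquad p(\rho)=\rho^\gamma,\qquad\kappa>0,\quad\gamma>1,
\end{equation}
in which case $\dive\mathbb K=2\kappa^2\rho\nabla(\Delta\sqrt\rho/\sqrt\rho)$ and \eqref{eq:NSK} is called a Quantum Navier--Stokes system (QNS).

The viscosity law that has been studied most is $h=2\nu\rho$, $g=0$. For this law global finite energy weak solutions were constructed on the torus in \cite{AS,LV}, following \cite{J}, and in the whole space with the above far field by Antonelli, Hientzsch and Spirito \cite{AHS}; see \cite{LX,VY} for $\kappa=0$. These solutions are the counterpart of Leray's solutions \cite{Le}, with the energy bound complemented by the Bresch--Desjardins (BD) entropy bound \cite{BD}. As in Leray's theory, one would like to know whether a smooth datum determines its weak solution for all later times. Weak--strong uniqueness theorems such as \cite{BGL} apply while the solution is regular. The question is therefore whether singularities occur, and whether uniqueness survives them.

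For $h=2\nu\rho$, $g=0$ and $\kappa=\nu$, smooth three-dimensional solutions without vacuum are global if $1\le\gamma<8/3$ \cite{HMZ,HGL}, and related power laws are treated in \cite{GHMZ}. In the opposite direction, Gu and Huang \cite{GH} adapted the implosion mechanism of \cite{MRRS} to certain power laws with negative bulk viscosity. There the density becomes unbounded, and the solution is followed up to the singular time. For the incompressible Navier--Stokes equations, the program of Jia and \v{S}ver\'ak \cite{JS} has produced non-unique Leray solutions with a singular force \cite{ABC} or with a singular initial datum \cite{HWY,CIJP}; see also \cite{NSF} for compressible fluids. The examples with smooth data in \cite{CDP} lie outside Leray's class. Blow-up with a smooth force was obtained by OpenAI, see \cite{LR}. For inviscid Korteweg fluids, non-uniqueness by convex integration is shown in \cite{DFM}.

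We prove that uniqueness can be lost after a singularity. We keep \eqref{eq:quantum} and change the law $h=2\nu\rho$, $g=0$ only on an arbitrarily short interval of densities. The modified system still has the energy and BD entropy bounds. Nevertheless, for a dense set of smooth data the velocity blows up in finite time, and the solution then splits into several finite energy weak solutions. Each of them satisfies the local energy equality and has density bounded above and below. We are not aware of an earlier example, for an unforced system of the form \eqref{eq:NSK} with positive viscosity, of several finite energy weak solutions starting from one smooth datum without vacuum.

The result has two limitations. The viscosity coefficients are built for the purpose and do not satisfy the BD relation, so nothing is claimed for the unmodified linear law. Indeed, by \cite{HGL} the theorem is false for that law when $\kappa=\nu=1$ and $\gamma<8/3$. Moreover, we follow the solutions only for a finite time after the singularity.

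Let us describe the method. At small scales the pressure is negligible. For the pressureless system we construct one backward self-similar solution and two forward self-similar solutions, all with the trace $(1,Ax/|x|^2)$ at $t=0$. This pattern is known for geometric flows and semilinear heat equations \cite{ACI,FM,BB,GGM}, and self-similar compressible flows with density dependent viscosity are studied in \cite{GIL}. For the backward solution we prescribe the profile and solve for the coefficient, as in the counterexamples to regularity for parabolic systems \cite{SJ}. This profile takes values in $\{\rho>1\}$. The forward profiles take values in $\{\rho<1\}$, where the viscosity is still free. We place there a thin layer of large viscosity, across which the leading-order information on the core of the profile is lost. A virial identity shows that the remaining information depends quadratically on the chemical potential at the origin, so two different cores produce the same trace. Finally we restore the pressure and the finiteness of the energy. For this we treat the singularity as a conical point of space-time and use Kondrat'ev's Mellin transform method \cite{K}, which requires no stability of the profiles.

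Section \ref{sec:main} contains the definition of weak solution and the main results. The self-similar solutions are constructed in Section \ref{sec:ss} and localized in Section \ref{sec:loc}. The main results are proved in Section \ref{sec:proofs}.

\section{Definition and main results}\label{sec:main}

Our solutions have no vacuum, so we can work in the following class. It is narrower than the class obtained by transferring Definition 2.1 of \cite{AHS} to \eqref{eq:NSK}, once the BD bound \eqref{eq:BD} below is added.

\begin{definition}\label{def:FEWS}
A pair $(\rho,u)$ is a finite energy weak solution without vacuum of \eqref{eq:NSK} on $[0,T]\times\R^3$, with initial datum $(\rho^0,u^0)$, if the following conditions hold.
\begin{enumerate}[(i)]
\item $\rho$ is bounded above and below by positive constants, and
\[
\rho-1\in C([0,T];H^1)\cap L^2(0,T;H^2),\qquad u\in C([0,T];L^2)\cap L^2(0,T;H^1).
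\]
\item The equations \eqref{eq:NSK} hold in $\mathcal D'((0,T)\times\R^3)$ and $(\rho,u)(0)=(\rho^0,u^0)$.
\item For every $t\in[0,T]$,
\begin{equation}\label{eq:EI}
E(t)+\int_0^t\int_{\R^3}\mathbb S:\nabla u\dd x\dd s\le E(0).
\end{equation}
\end{enumerate}
It satisfies the energy equality if \eqref{eq:EI} is an equality and, in the sense of distributions,
\begin{equation}\label{eq:LE}
\partial_t\mathcal E+\dive\big((\mathcal E+p)u-(\mathbb S+\mathbb K)u+k\rho\dive u\,\nabla\rho\big)=-\mathbb S:\nabla u .
\end{equation}
\end{definition}

We call a datum smooth if $\rho^0-1,u^0\in H^\infty(\R^3)$ and $\inf\rho^0>0$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:quantum}, and let $\nu>0$ and $0<\eta<\frac12$. There are smooth functions $h>0$ and $g\ge0$, with
\[
h(\rho)=2\nu\rho,\qquad g(\rho)=0\qquad\text{for }|\rho-1|\ge\eta,
\]
for which the following holds. Let $\bar\rho>0$ and $\bar\rho-1,\bar u\in C_c^\infty(\R^3)$. Let $x_1,\dots,x_N$ be distinct points near which $(\bar\rho,\bar u)=(1,0)$, and let $\varepsilon>0$. Then there are $T_*>0$ and a smooth datum with
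\[
\|\rho^0-\bar\rho\|_{H^1}+\|u^0-\bar u\|_{L^2}<\varepsilon
\]
which has $2^N$ distinct finite energy weak solutions without vacuum on $[0,2T_*]\times\R^3$. They have the following properties.
\begin{enumerate}[(i)]
\item They coincide on $[0,T_*]$, they are smooth outside the points $(T_*,x_n)$, and $\|u(t)\|_{L^\infty}$ is comparable to $|t-T_*|^{-1/2}$ near $T_*$.
\item They satisfy the energy equality.
\item They satisfy the BD entropy bound
\begin{equation}\label{eq:BD}
\int_0^{2T_*}\!\!\int_{\R^3}\rho|\nabla u|^2+|\nabla^2\sqrt\rho|^2+|\nabla\rho^{\frac14}|^4+|\nabla\rho^{\frac\gamma2}|^2\dd x\dd t\le CE(0),
\end{equation}
where $C$ depends only on the coefficients of the system.
\end{enumerate}
\end{theorem}

In particular the energy of the datum can be arbitrarily small. More generally, we have the following consequence.

\begin{corollary}\label{cor:dense}
Consider the system of Theorem \ref{thm:main} and let $N\ge1$. The smooth data with at least $2^N$ finite energy weak solutions on some time interval are dense among all finite energy data, for the convergence of $(\sqrt\rho-1,\sqrt\rho u,F(\rho))$ in $H^1\times L^2\times L^1$.
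\end{corollary}

The construction uses only one property of the capillarity, namely
\begin{equation}\label{eq:k}
5k(1)+3k'(1)>0 .
\end{equation}
It holds for \eqref{eq:quantum}, for constant $k$, and for $k=\rho^\beta$ with $\beta>-5/3$.

\begin{theorem}\label{thm:general}
Let $p$, $k>0$, $h_0>0$ and $g_0\ge0$ be any smooth functions on $(0,\infty)$ such that \eqref{eq:k} holds, and let $0<\eta<\frac12$. There are smooth $h>0$ and $g\ge0$, equal to $h_0$ and $g_0$ for $|\rho-1|\ge\eta$, for which all conclusions of Theorem \ref{thm:main} other than (iii) hold.
\end{theorem}

The change of unknowns $(\rho,u)\mapsto(\rho(\ell t,x),\ell u(\ell t,x))$ replaces $(p,k,h,g)$ by $(\ell^2p,\ell^2k,\ell h,\ell g)$. In Sections \ref{sec:ss} and \ref{sec:loc} we therefore assume $k(1)=1$, together with \eqref{eq:k}. We always write
\[
c=h+g .
\]

\subsection{Parabolic estimates}
A system $\mathcal P=\partial_t-\sum\mathsf A_{ij}\partial_i\partial_j+\text{(lower order terms)}$ is parabolic if the eigenvalues of $\sum\mathsf A_{ij}\xi_i\xi_j$ have real part at least $c_0|\xi|^2$ for some $c_0>0$. Let $W_q$ be the space of functions with $V,\nabla V,\nabla^2V,\partial_tV\in L^q$. We use the following classical facts, see \cite{E} and \cite[Chapter VII]{LSU}.
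\begin{enumerate}[(P1)]
\item Let the $\mathsf A_{ij}$ be uniformly continuous and let all coefficients be bounded. If $V\in W_2$ and $\mathcal PV\in L^q$ in a bounded cylinder $(t_0,t_1)\times\mathcal U$, with $2\le q<\infty$, then for $t_0'>t_0$ and $\mathcal U'\Subset\mathcal U$
\[
\|V\|_{W_q((t_0',t_1)\times\mathcal U')}\le C\big(\|\mathcal PV\|_{L^q}+\|V\|_{L^2}\big).
\]
The interior Schauder estimates hold for H\"older coefficients.
\item If the coefficients are smooth, every distribution $V$ with $\mathcal PV\in L^2_{loc}$ lies locally in $W_2$.
\item If the coefficients are bounded with all derivatives, the Cauchy problem on $(t_0,t_1)\times\R^3$ with zero datum has a bounded solution operator $L^2\to W_2$, and the solution is unique.
\end{enumerate}

Set $w=\nabla\rho$, $V=(w,u)$ and $\ell=\rho\dive u+u\cdot w$. A solution of \eqref{eq:NSK} with $\rho>0$ satisfies
\begin{equation}\label{eq:ext}
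\begin{cases}
\partial_t\rho-\Delta\rho+\dive w+\ell=0,\\
\partial_tw-\Delta w+\nabla\dive w+\nabla\ell=0,\\
\partial_tu-\frac{h}{2\rho}\Delta u-\frac{h+2g}{2\rho}\nabla\dive u-k\nabla\dive w=\mathcal F .
\end{cases}
\end{equation}
Here $\mathcal F$ is a sum of terms of the types $V\nabla V$, $V^3$ and $w$, with coefficients depending smoothly on $\rho$. This system is parabolic. Indeed, the principal symbol is positive and diagonal on $\rho$ and on the components of $w,u$ orthogonal to $\xi$. On the components of $(w,u)$ along $\xi$ it is
$|\xi|^2\left(\begin{smallmatrix}0&-\rho\\k&c/\rho\end{smallmatrix}\right)$,
which has positive trace and determinant. The first two equations imply that $w-\nabla\rho$ solves the heat equation, and the same is true for their linearization.

\begin{lemma}\label{lem:reg}
Let $(\rho,u)$ solve \eqref{eq:NSK} in a bounded cylinder, with $\rho$ bounded above and below and $V\in W_2$. Then it is smooth, and its derivatives are bounded in the interior in terms of these quantities.
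\end{lemma}

\begin{proof}
Locally $\rho\in L^\infty H^2$ and $\partial_t\rho\in L^\infty L^2$, so $\rho$ is H\"older continuous. The last two equations of \eqref{eq:ext} form a parabolic system for $V$ with right-hand side bounded by $C(|V||\nabla V|+|V|^3+|V|)$. Since $V\in L^{10}$ and $\nabla V\in L^{10/3}$, this is in $L^{5/2}$. By (P1) and Sobolev embedding, $V$ lies successively in $W_{5/2}$, $W_4$ and $W_{20}$. Hence $\nabla V$ is H\"older continuous, and the Schauder estimates conclude the proof.
\end{proof}

\section{Self-similar solutions}\label{sec:ss}

For $p=0$ the system is invariant under $(\rho,u)\mapsto(\rho(s^2t,sx),su(s^2t,sx))$, $s>0$. The goal of this section is the following result.

\begin{theorem}\label{thm:ss}
Let $k,h_0,g_0,\eta$ be as in Theorem \ref{thm:general}. There are smooth $h>0$ and $g\ge0$, equal to $h_0$ and $g_0$ for $|\rho-1|\ge\eta$, such that \eqref{eq:NSK} with $p=0$ has two scale invariant solutions $Z^i=(\rho^i,u^i)\in C^\infty(\R^4\setminus\{0\})$, $i=1,2$, with $|\rho^i-1|<\eta$ and
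\[
Z^1=Z^2\ \text{ for }t\le0,\qquad Z^i(0,x)=\Big(1,\frac{Ax}{|x|^2}\Big),\qquad\rho^1(1,0)\neq\rho^2(1,0),
\]
for some $A>0$.
\end{theorem}

We look for radial solutions $\rho=R(y)$, $u=|t|^{-1/2}U(y)x/|x|$, where $y=|x|/\sqrt{|t|}$. Put
\[
D=U'+\frac{2U}y,\qquad M=k(R)\Big(R''+\frac{2R'}{y}\Big)+\frac12k'(R)R'^2 .
\]
With $\pm$ denoting the sign of $t$, the equations become
\begin{equation}\label{eq:profile}
\begin{aligned}
RD&=\Big(\pm\frac y2-U\Big)R',\\
R\Big(UU'\mp\frac12(yU)'\Big)&=(c(R)D)'-\frac{2U}{y}\,\big(h(R)\big)'+RM'.
\end{aligned}
\end{equation}
Where $h$ is constant its value does not appear, and only $c$ matters.

\subsection{The backward profile}
For small amplitudes and constant $h$, the backward equations reduce to $cf'=\mathcal Lf$, where
\[
\mathcal Lf(\xi)=f''(\xi)+f(\xi)-\sqrt\xi .
\]
We first find a function $f$ for which the resulting $c$ is positive.

\begin{lemma}\label{lem:f}
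Let $f_0(\xi)=\xi^{1/2}a(1/\xi)$, where $a$ is smooth and $a(0)=a'(0)=1$. There is $f\in C^\infty(0,\infty)$, equal to $f_0$ for large $\xi$, such that $f'>0$ and $\mathcal Lf>0$. Moreover $\xi^{-5/2}f$ is smooth up to $\xi=0$ with value $4/15$ there, and $\xi^{-3/2}\mathcal Lf$ has a positive limit at $0$.
\end{lemma}

\begin{proof}
The function $\varphi_1(\xi)=\int_0^\xi\sin(\xi-s)\sqrt s\dd s$ satisfies $\mathcal L\varphi_1=0$. It is $\xi^{5/2}$ times an entire function with value $4/15$ at $0$, and
\[
\varphi_1''+i\varphi_1'=\frac12e^{i\xi}\int_0^\xi e^{-is}s^{-1/2}\dd s .
\]
For $\pi\le\xi\le2\pi$ we have
\[
\int_0^\xi\frac{\sin s}{\sqrt s}\dd s\ge\int_0^\pi\sin s\,\Big(\frac1{\sqrt s}-\frac1{\sqrt{s+\pi}}\Big)\dd s\ge\frac{2-\sqrt2}{\sqrt\pi}.
\]
Since $\varphi_1'>0$ on $(0,\pi]$ and $\varphi_1'(2\pi)<0$, the first positive zero $\xi_1$ of $\varphi_1'$ lies in $(\pi,2\pi)$. There $\varphi_1''\le0$, and so
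\[
\varphi_1(\xi_1)-\sqrt{\xi_1}=|\varphi_1''(\xi_1)|\ge\frac{2-\sqrt2}{2\sqrt\pi}>\frac1{4\sqrt{\xi_1}} .
\]
Thus $\varphi_1$ has a nondegenerate maximum at $\xi_1$, which lies above the graph of $\varphi_3=\xi^{1/2}+\frac14\xi^{-1/2}$. For small $\mu>0$ the same holds at the first positive critical point of $\varphi_2=\varphi_1+\mu\xi^{7/2}$. We have $\mathcal L\varphi_2=\mu(\frac{35}4\xi^{3/2}+\xi^{7/2})>0$. On $[\pi,\infty)$ we also have $\varphi_3'>0$ and $\mathcal L\varphi_3>0$.

Follow $\varphi_2$ up to a point slightly before its first critical point. Then follow the tangent line, whose slope is small and positive, until it meets $\varphi_3$. From there on follow $\varphi_3$. On the segment $\mathcal Lf\ge\frac14\xi^{-1/2}$. The derivative is continuous at the first junction and jumps upwards at the second. Hence $f'$ and the measure $\mathcal Lf$ have positive lower bounds near both junctions, and they remain positive after a local mollification. Finally pass from $\varphi_3$ to $f_0$ by a cut-off on $[\xi_2,2\xi_2]$ with $\xi_2$ large. On this interval $f'=\frac12\xi^{-1/2}+O(\xi^{-3/2})$ and $\mathcal Lf\ge\frac14\xi^{-1/2}-O(\xi^{-3/2})$.
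\end{proof}

\begin{lemma}\label{lem:back}
For every small $A>0$ there is a smooth function $c_->0$ on $(0,\infty)$, equal to $2$ on $(0,1]$, with the following property. For $c=c_-$ and constant $h$, the pressureless system has a scale invariant solution which is smooth on $\{t\le0\}\setminus\{0\}$, satisfies $1\le\rho\le1+CA$, and equals $(1,Ax/|x|^2)$ at $t=0$.
\end{lemma}

\begin{proof}
For $c=2$ and constant $h$, the equations determine a formal Taylor series in $t$ from the datum $(1,Ax/|x|^2)$. By scaling, at $t=-1$ it gives
\[
y^2RU\sim2A\,\xi^{1/2}\sum_{n\ge0}\alpha_n(A)\,\xi^{-n},\qquad\xi=\frac{y^2}4,
\]
with polynomials $\alpha_n$ and $\alpha_0=1$. Since $\partial_tu(0,x)=-4Ax/|x|^4+O(A^2)$, we have $\alpha_1(0)=1$. By Borel's lemma there is a smooth function $a(A,z)$ whose Taylor series at $z=0$ is $\sum\alpha_n(A)z^n$ for all small $|A|$. Let $f_A=\xi^{1/2}a(A,1/\xi)$, and let $f$ be given by Lemma \ref{lem:f}. Set
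\[
\tilde f=f+\chi_\infty(f_A-f_0)+\vartheta\chi_0f .
\]
Here $\vartheta$ is a small parameter, $\chi_0$ is a compactly supported cut-off equal to $1$ near $0$, and $\chi_\infty$ is a cut-off equal to $1$ near infinity and supported where $f=f_0$. Define
\[
y^2RU=2A\tilde f(\xi),\qquad R'=-\frac{2A\tilde f'(\xi)}{y^2},\qquad R(\infty)=1 .
\]
Then $(y^2RU)'=-\frac12y^3R'$, which is the first equation of \eqref{eq:profile}.

Let $\sigma=y^2/(1+y^2)$. By the form of $\tilde f$ at $0$ and at infinity, the quotients of $R-1$, $yU$, $U/y$, $D$ and $M$ by $A$ are smooth functions of $(\sigma,A,\vartheta)$ for $\sigma\in[0,1]$, including at $A=0$. For small $(A,\vartheta)$ the smooth functions $-\partial_\sigma R/A$ and $D/(A\sigma(1-\sigma))$ are positive on $[0,1]$. The second equation of \eqref{eq:profile} holds if $cD=\Pi$, where
\[
\Pi=\int_0^\sigma R\,\partial_\sigma\Big(\frac12yU+\frac12U^2-M\Big)\dd\sigma .
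\]
At $A=0$ we find
\[
\frac DA=\frac{\tilde f'}y,\qquad\frac\Pi A=\frac{\tilde f''+\tilde f}{y}-\frac{1+\vartheta}2 ,
\]
and the last expression equals $-\vartheta/2$ at $\sigma=1$. The implicit function theorem gives $\vartheta=\vartheta(A)$, with $\vartheta(0)=0$, such that $\Pi=0$ at $\sigma=1$. For this choice $\Pi/D$ is smooth in $(\sigma,A)$. At $A=0$ it equals $\mathcal Lf/f'$, which is positive on the closed interval $0\le\sigma\le1$. Hence $\Pi/D$ is positive for small $A$.

For $A>0$ the map $\sigma\mapsto R$ is a diffeomorphism onto $[1,R(0)]$, and we define $c_-(R)=\Pi/D$. At $\sigma=1$ the profile has the same Taylor series as the formal solution, so $\Pi-2D$ vanishes there to infinite order. Thus $c_-$ extends smoothly by $2$ to $\rho\le1$. We extend it smoothly and positively beyond $R(0)$. The solution is smooth up to $t=0$ because $u=(yU)x/|x|^2$ and $\sigma=|x|^2/(|x|^2-t)$.
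\end{proof}

\subsection{A reference forward profile}
From now on $t>0$. Let $m=k(R)^{-1/2}$ and
\[
q=\frac{y^2R'}m,\qquad j=y^2U,\qquad B=M+\frac{cD}R+\frac12yU-\frac12U^2 .
\]
Then $M=q'/(my^2)$. Where $c$ and $h$ are constant, \eqref{eq:profile} is equivalent to the following system for $X=(R,q,j,B)$:
\begin{equation}\label{eq:X}
\begin{aligned}
R'&=\frac{mq}{y^2},& q'&=m\Big(y^2B-\frac{yj}2+\frac{j^2}{2y^2}-\frac{cj'}R\Big),\\
j'&=\Big(\frac y2-\frac j{y^2}\Big)\frac{mq}R,&\qquad B'&=-\frac{c\,mq\,j'}{R^2y^4}.
\end{aligned}
\end{equation}
For $q=y^3\tilde q$ and $j=y^5\tilde\jmath$ the system reads
\[
y\tilde q'+3\tilde q=mB+O(y^2),\qquad y\tilde\jmath\,'+5\tilde\jmath=\frac{m\tilde q}{2R}+O(y^2),\qquad yR',\ yB'=O(y^2),
\]
with right-hand sides smooth in $y^2$ and in the unknowns. A contraction argument for the integrated equations gives, for each $(R(0),B(0))$, a unique local solution with $R,\tilde q,\tilde\jmath,B$ smooth in $y^2$. It depends smoothly on $R(0)$, $B(0)$ and $c\ge0$. We call it a regular solution.

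Let $c=2$. The regular solutions of the linearization of \eqref{eq:X} at $(1,0,0,0)$ are
\begin{equation}\label{eq:lin}
R-1=\phi+b(1-2\Gamma),\quad q=-2by^2\Gamma',\quad j=2by(1-2\Gamma+y\Gamma'),\quad B=b,
\end{equation}
where $\phi,b\in\R$ and
\[
\Gamma(y)=\frac12\int_0^1e^{-y^2(1-s^2)/4}\dd s .
\]
This follows from $(y\Gamma)'=\frac12(1-y^2\Gamma)$. We note that $\Gamma>0$, $\Gamma'<0$ for $y>0$, $\Gamma(0)=\frac12$, and $y^2\Gamma\to1$ as $y\to\infty$.

\begin{lemma}\label{lem:ref}
Consider \eqref{eq:X} with $c=2$.
\begin{enumerate}[(i)]
\item If $X(1)$ is close to $(1,0,0,0)$, the solution exists on $[1,\infty)$ and depends smoothly on $X(1)$ in the norm
\begin{equation}\label{eq:norm}
\sup_{y\ge1}\big(|R-1|+|B|+y|q|+y|j-2yB|\big).
\end{equation}
The limit $\mathcal T(X(1))=(R(\infty),B(\infty))$ exists and is smooth in $X(1)$.
\item For regular solutions put $\mathcal G(R(0),B(0))=\mathcal T(X(1))$. For small $A>0$ there is
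\[
(\rho_*,b_*)=(1-A/2,\,A/2)+O(A^2)
\]
such that $\mathcal G(\rho_*,b_*)=(1,A/2)$ and $D\mathcal G(\rho_*,b_*)$ is invertible. We denote the corresponding regular solution by $X_*$.
\item If $|X(1)-X_*(1)|\le A^2$ and $R(\infty)=1$, then $\rho_*+c_0A\le R<1$ on $[1,\infty)$, with $c_0>0$ independent of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $Y=(j-2yB,q)$ satisfies
\[
Y'=\frac y2\begin{pmatrix}0&1\\-1&-2\end{pmatrix}Y-\begin{pmatrix}2B\\0\end{pmatrix}+\mathcal Q .
\]
The remainder $\mathcal Q$ is a smooth map from a small ball for the norm \eqref{eq:norm} into $L^\infty(1,\infty)$, and it vanishes to second order at the center. On this ball the right-hand sides of the equations for $R$ and $B$ are $O(y^{-3})$ and $O(y^{-5})$, and the latter is quadratic. The matrix has the double eigenvalue $-1$, so the propagator from $s$ to $y$ is bounded by $Ce^{-(y^2-s^2)/8}$. Moreover
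\[
\int_1^ye^{-(y^2-s^2)/8}\dd s\le\frac Cy .
\]
The integrated equations therefore define a smooth map in the norm \eqref{eq:norm}. Their linearization is triangular in the order $B,Y,R$, and hence invertible. The implicit function theorem gives (i).

By \eqref{eq:lin}, $D\mathcal G(1,0)$ is the map $(\phi,b)\mapsto(\phi+b,b)$, which gives (ii). Under the assumptions of (iii), part (i) and \eqref{eq:lin} give $q=-Ay^2\Gamma'+O(A^2/y)$. Integrating $R'$ from infinity, we get $1-R=A\Gamma+O(A^2y^{-2})$. Since $C^{-1}y^{-2}\le\Gamma\le\Gamma(1)<\frac12$ on $[1,\infty)$, this proves (iii).
\end{proof}

\subsection{Two forward profiles with the same trace}
We fix a small $A>0$ and insert a viscous layer just above the density $\rho_*$. Put $k_*=k(\rho_*)$ and
\[
a_1=\frac{b_*}{15k_*\rho_*},\qquad a_2=\frac{5k_*+3\rho_*k'(\rho_*)}{90\rho_*k_*^2}.
\]
Both are positive, the second by \eqref{eq:k}. For small $\delta>0$ define $\rho_s$, $\theta$ and $J$ by
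\begin{equation}\label{eq:par}
\rho_s=\rho_*+\frac{b_*\delta^2}{2k_*},\qquad\theta=\frac52(a_1+a_2b_*)\delta^2,\qquad\frac{(3-2\theta)J}{2\rho_s^2}=b_*-\frac29a_2b_*^2\delta^2 .
\end{equation}
Let $\omega\in C_c^\infty(0,1)$ with $\omega\ge0$ and $\int\omega=1$. For small $\tau>0$ and $\rho\le1$ set
\begin{equation}\label{eq:layer}
c(\rho)=\tau+(2-\tau)\int_{-\infty}^s\omega+\frac J\tau\,\omega(s),\qquad h(\rho)=\tau+\frac{\theta J}\tau\,\omega(s),\qquad s=\frac{\rho-\rho_s}\tau .
\end{equation}
Thus $c=h=\tau$ below the layer $[\rho_s,\rho_s+\tau]$, while $c=2$ and $h=\tau$ above it.

\begin{lemma}\label{lem:two}
If $\delta$ is small, and $\tau$ is small depending on $\delta$, the forward equations \eqref{eq:profile} with the coefficients \eqref{eq:layer} have two solutions on $[0,\infty)$ which are regular at $0$ and have different values of $R(0)$. For both, $1-A<R<1$, the quantity \eqref{eq:norm} is finite, and $(R(\infty),B(\infty))=(1,A/2)$.
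\end{lemma}

\begin{proof}
We shoot from the origin with
\[
R(0)=\rho_s-\frac{\lambda\beta\delta^2}{6k_*},\qquad B(0)=\beta,\qquad(\lambda,\beta)\in\Big[\frac12,2\Big]\times\Big[\frac{b_*}6,\frac{5b_*}6\Big].
\]
Terms $O(\delta^n)$ are uniform in $(\lambda,\beta)$ and may depend on $A$. We first let $\tau\to0$ at fixed $\delta$.

\emph{Step 1: the core.} While $R\le\rho_s$ we solve \eqref{eq:X} with $c=\tau$, and the solution converges to the regular solution with $c=0$. For the latter $B=\beta$, and for $y=O(\delta)$
\begin{equation}\label{eq:core}
R'=\frac{\beta y}{3k_*}\big(1+O(\delta^2)\big),\qquad U=\frac{\beta y^3}{30k_*\rho_*}\big(1+O(\delta^2)\big).
\end{equation}
It reaches $\rho_s$ transversally at a point $y_1$ with $y_1^2=\lambda\delta^2+O(\delta^4)$. Write $P_0=R'(y_1)$ and $U_1=U(y_1)$.

\emph{Step 2: the layer.} Let $P=R'$, $S=cD-2hU/y$ and $\Sigma=RM+S$. The equations \eqref{eq:profile} take the form
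\begin{equation}\label{eq:sigma}
\begin{gathered}
U'=D-\frac{2U}y,\qquad kP'=M-\frac{2kP}y-\frac12k'P^2,\\
\Sigma'=PM-2h\Big(\frac Uy\Big)'+R\Big(UU'-\frac12(yU)'\Big),
\end{gathered}
\end{equation}
where $D=(y/2-U)P/R$ and $M=(\Sigma-S)/R$. While $P>0$ we use $s\in[0,1]$ as the independent variable, so that $\mathrm dy/\mathrm ds=\tau/P$. The functions $\tau c$ and $\tau h$ are smooth in $(s,\tau)$ up to $\tau=0$. Hence so is the resulting system for $(y,U,P,\Sigma)$. At $\tau=0$ the variables $y=y_1$ and $U=U_1$ are constant, $\Sigma$ is given by a quadrature, and
\[
\frac{\mathrm dP}{\mathrm ds}=-\Lambda\,\omega(s)\Big(1-\frac{P_*}P\Big).
\]
Here, by \eqref{eq:par} and \eqref{eq:core},
\begin{align*}
\Lambda&=\frac{J(y_1/2-U_1)}{k(\rho_s)\rho_s^2}=\frac{b_*y_1}{3k_*}\big(1+O(\delta^2)\big),\\
P_*&=\frac{2\theta\rho_sU_1}{y_1(y_1/2-U_1)}=\frac{2\theta\beta y_1}{15k_*}\big(1+O(\delta^2)\big).
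\end{align*}
Since $0<P_*<P_0$, the function $P$ stays in $(P_*,P_0]$. So for small $\tau$ the solution crosses the layer, and the exit state converges uniformly in $(\lambda,\beta)$ as $\tau\to0$. The limiting exit slope $P_1$ satisfies
\[
P_0-P_1+P_*\log\frac{P_0-P_*}{P_1-P_*}=\Lambda .
\]
Because $\beta\le5b_*/6$, we have $\Lambda-P_0\ge\delta/C$, while $P_*\le C\delta^3$. Thus $P_1-P_*$ is exponentially small in $\delta^{-2}$, and
\begin{equation}\label{eq:P1}
\frac{3k(\rho_s)P_1}{y_1}=\frac25\theta\beta+O(\delta^4).
\end{equation}

To find the limiting exit value $B_1$ of $B$ we use the virial identity
\begin{multline}\label{eq:virial}
\Big(y^3\Sigma-3Rky^2P-\frac12ky^3P^2\Big)'\\
=(3c-2h)y^2D-\frac12(5k+3Rk')y^2P^2+y^3R\Big(UU'-\frac12(yU)'\Big).
\end{multline}
It follows from \eqref{eq:sigma} and the identities
\begin{gather*}
3y^2S-2hy^3(U/y)'=(3c-2h)y^2D,\qquad y^3PM=\Big(\frac12ky^3P^2\Big)'+\frac12ky^2P^2,\\
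3y^2RM=(3Rky^2P)'-\Big(3k+\frac32Rk'\Big)y^2P^2 .
\end{gather*}
Integrate \eqref{eq:virial} from $0$ to the exit point and let $\tau\to0$. Since $D\dd y=(y/2-U)\dd R/R$, the first term on the right contributes $(3-2\theta)Jy_1^2(y_1/2-U_1)/\rho_s$. The other two terms are bounded in the layer, whose width tends to zero. By \eqref{eq:core} their integrals over the core are $-a_2\rho_*\beta^2y_1^5+O(\delta^7)$ and $O(\delta^7)$. At the exit $h=\tau$, so in the limit $\Sigma=\rho_s(B_1-\frac12y_1U_1+\frac12U_1^2)=\rho_sB_1+O(\delta^4)$. Dividing by $\rho_sy_1^3$, we obtain
\[
B_1=\frac{3k(\rho_s)P_1}{y_1}+\frac{(3-2\theta)J}{2\rho_s^2}\Big(1-\frac{2U_1}{y_1}\Big)-a_2\beta^2y_1^2+O(\delta^4).
\]
With \eqref{eq:par}, \eqref{eq:core} and \eqref{eq:P1} this becomes $B_1=b_*+\delta^2Q_2+O(\delta^4)$, where
\[
Q_2(\lambda,\beta)=(a_1+a_2b_*)\beta-\frac29a_2b_*^2-\lambda(a_1\beta+a_2\beta^2).
\]
The other limiting exit values are $R=\rho_s$, $0<q=O(\delta^5)$ and $j=O(\delta^5)$.

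\emph{Step 3: the exterior.} From the exit point we continue by the solution $X$ of \eqref{eq:X} with $c=2$. We check in Step 4 that this is the correct coefficient. Let $Q=(Q_1,Q_2)$ with
\[
Q_1(\lambda,\beta)=\frac{b_*(1-\lambda)}{2k_*},
\]
and let $\hat X$ be the regular solution with $c=2$ and $(\hat R(0),\hat B(0))=(\rho_*,b_*)+\delta^2Q$. We compare $X$ with $\hat X$ after replacing the unknown $R$ by
\[
e=H(R)+\frac qy,\qquad H(\rho)=\int_1^\rho\sqrt k,
\]
which satisfies $e'=q'/y$. At $y_1$,
\[
\hat e=H(\hat R(0))+\frac{b_*y_1^2}{2\sqrt{k_*}}+O(\delta^4)=H(\rho_s)+O(\delta^4)=e+O(\delta^4).
\]
Also $B-\hat B=O(\delta^4)$, $j-\hat\jmath=O(\delta^5)$ and $\hat q-q=b_*y_1^3/(3\sqrt{k_*})+O(\delta^5)$. So for small $\delta$, and then small $\tau$, the vectors $(e,q,j,B)$ of the two solutions differ at the exit point by at most $Ay_1^3$.

For $0<y\le1$ consider the convex region $|q|,|j|\le y^3$, $|B|\le1$, $|R-1|\le\frac12$. There the right-hand side of \eqref{eq:X}, written for $(e,q,j,B)$, is Lipschitz in these variables with a constant depending only on $k$. Indeed, at fixed $R$ its derivatives in $q,j,B$ are bounded. Its derivative in $R$ is $O(y)$, which compensates for the factor $1/y$ in $H(R)=e-q/y$. We have $|\hat q|+|\hat\jmath|\le CAy^3$ and $|\hat R-1|+|\hat B|\le CA$, with $C$ independent of $A$. Since $A$ is small, Gronwall's inequality shows that $X$ stays in the region up to $y=1$, and that
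\begin{equation}\label{eq:gron}
|e-\hat e|+|q-\hat q|+|j-\hat\jmath|+|B-\hat B|\le CAy_1^3 .
\end{equation}
By Lemma \ref{lem:ref}, the continuous shooting map therefore satisfies
\[
\delta^{-2}\big(\mathcal T(X(1))-(1,A/2)\big)=D\mathcal G(\rho_*,b_*)\,Q(\lambda,\beta)+O(\delta).
\]
Now $Q_1=0$ exactly when $\lambda=1$, and
\[
Q_2(1,\beta)=-a_2\Big(\beta-\frac{b_*}3\Big)\Big(\beta-\frac{2b_*}3\Big).
\]
So $Q$ has the nondegenerate zeros $(1,b_*/3)$ and $(1,2b_*/3)$. By the stability of the Brouwer degree, the equation $\mathcal T(X(1))=(1,A/2)$ has a solution close to each of them. These two solutions have different values of $\lambda\beta$, and hence of $R(0)$.

\emph{Step 4: the range of the density.} Consider either solution. We have $q>0$ at the exit point. At a first zero of $q$ between that point and $y=1$ we would have $j'=0$, and so $q'\ge\frac12my(2yB-j)$. But by \eqref{eq:lin} and \eqref{eq:gron}
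\[
2yB-j=Ay(2\Gamma-y\Gamma')+O(A^2y)+O(Ay_1^3)>0,
\]
with constants independent of $A$. This is a contradiction, so $R$ increases up to $y=1$. Since $X(1)-X_*(1)=O(\delta^2)$, Lemma \ref{lem:ref}(iii) gives $\rho_s+\tau<R<1$ on $[1,\infty)$. Thus $R$ stays in $(\rho_s+\tau,1)$ after the exit point, and there \eqref{eq:layer} gives $c=2$ and $h=\tau$. Finally $R\ge R(0)>1-A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ss}]
Take $A$ so small that the densities in Lemmas \ref{lem:back} and \ref{lem:two} lie in a compact subinterval of $(1-\eta,1+\eta)$. On this interval define $c,h$ by \eqref{eq:layer} for $\rho\le1$, and by $c=c_-$, $h=\tau$ for $\rho\ge1$. These functions are smooth, and $g=c-h\ge0$ for small $\delta$ and $\tau$. Outside the interval we pass to $h_0,g_0$ by a cut-off. Define $Z^1,Z^2$ by Lemma \ref{lem:back} for $t\le0$, and by the two profiles of Lemma \ref{lem:two} for $t>0$.

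It remains to prove smoothness across $t=0$ at points $x\ne0$. By \eqref{eq:X} and \eqref{eq:norm}, the forward profiles satisfy
\[
R-1,\ R'',\ U'=O(y^{-2}),\qquad R',\ U-\frac Ay=O(y^{-3}).
\]
Hence, near such a point, $\rho$ is Lipschitz, $V=(\nabla\rho,u)$ is continuous and $\nabla V$ is bounded. By the last two equations of \eqref{eq:ext}, the distribution $\partial_tV-\sum\partial_i(\mathsf A_{ij}(\rho)\partial_jV)$ is a bounded function across $t=0$. If $V_\epsilon$ is a mollification in $x$, then $\partial_tV_\epsilon-\sum\mathsf A_{ij}(\rho)\partial_i\partial_jV_\epsilon$ is bounded uniformly in $\epsilon$, because $\mathsf A_{ij}(\rho)$ is Lipschitz and $\nabla V$ is bounded. By (P1), $V$ lies locally in $W_2$, and Lemma \ref{lem:reg} applies.
\end{proof}

\section{Localization to finite energy solutions}\label{sec:loc}

The solutions $Z^i$ have infinite energy and ignore the pressure. In this section we correct both defects without changing their behavior at the singular point. We keep the coefficients of Theorem \ref{thm:ss}, and the singular time remains $t=0$.

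Let $\bar Z=(\bar\rho,\bar u)$ and $x_1,\dots,x_N$ be as in Theorem \ref{thm:main}. Take $a>0$ so small that the balls $\{|x-x_n|\le4a\}$ are disjoint and $\bar Z=(1,0)$ on them. For $l=1,\dots,4$ let $\chi_l(x)$ be a cut-off at scale $a$, supported in $\{|x|<la\}$ and equal to $1$ on $\{|x|\le(l-\frac12)a\}$. For $\iota\in\{1,2\}^N$ define
\[
Z_\iota(t,x)=\bar Z(x)+\sum_{n=1}^N\chi_4(x-x_n)\big(Z^{\iota_n}(t,x-x_n)-(1,0)\big).
\]
For $t\le0$ this does not depend on $\iota$. Put
\[
r(t,x)=(t^2+|x|^4)^{1/4},\qquad\hat r(t,x)=\min\big\{1,r(t,x-x_1),\dots,r(t,x-x_N)\big\}.
\]
We measure functions of size $r^\mu$ by the norms
\[
\|f\|_\mu=\|r^{-\mu-5/2}f\|_{L^2},\qquad\|f\|_{2,\mu}=\|f\|_\mu+\|\nabla f\|_{\mu-1}+\|\nabla^2f\|_{\mu-2}+\|\partial_tf\|_{\mu-2}.
\]
For perturbations $\zeta=(\varrho,v)$ and sources $f=(f_1,f_2)$ on $\R^4$ let
\begin{align*}
\|\zeta\|_{\mathcal X_\alpha}&=\|\varrho\|_{2,\alpha}+\|\nabla\varrho\|_{2,\alpha-1}+\|v\|_{2,\alpha-1},\\
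\|f\|_{\mathcal Y_\alpha}&=\|f_1\|_{\alpha-2}+\|\nabla f_1\|_{\alpha-3}+\|f_2\|_{\alpha-3}.
\end{align*}
We write $\mathcal X$ and $\mathcal Y$ for the same spaces on $(-1,1)\times\R^3$ with $\hat r$ in place of $r$.

\begin{theorem}\label{thm:loc}
There is $\alpha\in(0,1)$ with the following property. For all small $T>0$ and all $\iota\in\{1,2\}^N$ there is $\zeta_\iota\in\mathcal X$ such that $Z_\iota+\zeta_\iota$ solves \eqref{eq:NSK} almost everywhere in $(-T,T)\times\R^3$. The restriction of $\zeta_\iota$ to $t<0$ does not depend on $\iota$, and $\|\zeta_\iota\|_{\mathcal X}\to0$ as $T\to0$.
\end{theorem}

We write the system as $\mathcal N(\rho,u)=0$, where
\[
\mathcal N(\rho,u)=\Big(\partial_t\rho+\dive(\rho u),\ \partial_tu+u\cdot\nabla u-\frac{\dive\mathbb S}\rho-\nabla\mathcal M+\frac{\nabla p(\rho)}\rho\Big).
\]
Let $L_Z$ be the linearization at $Z$ of this operator without the pressure term.

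\begin{lemma}\label{lem:mellin}
Let $L=L_{Z^i}$, $i=1$ or $2$. For all $\alpha$ outside a countable set there is a bounded linear map $\mathcal R:\mathcal Y_\alpha\to\mathcal X_\alpha$ with $L\mathcal Rf=f$ on $\R^4\setminus\{0\}$. There is also such a map $\mathcal R^+$, defined on sources that vanish for $t<0$, for which $\mathcal R^+f$ vanishes for $t<0$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be $\R^4\setminus\{0\}$ or $\{t>0\}$. We prove an estimate for the formal adjoint $L^*=(L_1^*,L_2^*)$ on $\mathcal O$ and conclude by duality.

\emph{Step 1: the adjoint.} For a scalar $\phi$ and a vector field $\psi$,
\begin{align*}
L_1^*(\phi,\psi)&=-\partial_t\phi+k\Delta\dive\psi+\dots,\\
L_2^*(\phi,\psi)&=-\partial_t\psi-\tfrac h{2\rho}\Delta\psi-\tfrac{h+2g}{2\rho}\nabla\dive\psi-\rho\nabla\phi+\dots,\\
\dive L_2^*(\phi,\psi)&=-\partial_t\dive\psi-\tfrac c\rho\Delta\dive\psi-\rho\Delta\phi+\dots
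\end{align*}
In the second line the omitted terms have order at most one in $\psi$ and do not contain $\phi$. In the other two lines they have order at most one in $\phi$ and at most two in $\psi$. Hence there is a second order system $\mathcal P$, with smooth coefficients on $\R^4\setminus\{0\}$, such that
\[
\mathcal P\Psi=\big(L_1^*,\ r^{-1}L_2^*,\ \dive L_2^*\big)\qquad\text{for}\quad\Psi=(\phi,\ r^{-1}\psi,\ \dive\psi).
\]
It lowers by two the degree of homogeneity under $(t,x)\mapsto(s^2t,sx)$. Its principal part is block triangular. The diagonal blocks are the Lam\'e operator and, on $(\phi,\dive\psi)$, the matrix $\left(\begin{smallmatrix}0&-k\\\rho&c/\rho\end{smallmatrix}\right)$ times the Laplacian. So $\mathcal P$ is parabolic backwards in time. In particular (P1) holds for $\mathcal P$ on $\{t>0\}$ up to $t=0$, with no boundary condition.

\emph{Step 2: the weighted estimate.} We claim that for all $\mu$ outside a countable set
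\begin{equation}\label{eq:apriori}
\|\1_{\mathcal O}\Psi\|_\mu\le C\|\1_{\mathcal O}\mathcal P\Psi\|_{\mu-2}\qquad\text{for all }\Psi\in C_c^\infty(\R^4\setminus\{0\}).
\end{equation}
Let $\mathcal A=\mathcal O\cap\{1<r<2\}$. Let $\mathcal H$ and $\mathcal W$ be the spaces of complex vector-valued functions on $\mathcal O$ that are homogeneous of degree zero and belong to $L^2(\mathcal A)$ and $W_2(\mathcal A)$ respectively. For $z\in\mathbf C$ put $\mathcal P_z\Theta=r^{2-z}\mathcal P(r^z\Theta)$. This is a polynomial family of bounded operators $\mathcal W\to\mathcal H$. By (P1) and homogeneity,
\begin{equation}\label{eq:z}
\|r^z\Theta\|_{W_2(\mathcal A)}\le C\big(\|\mathcal P_z\Theta\|_{\mathcal H}+\|\Theta\|_{\mathcal H}\big),
\end{equation}
where $C$ depends only on $\operatorname{Re}z$. The embedding $\mathcal W\subset\mathcal H$ is compact, so $\mathcal P_z$ has closed range and finite-dimensional kernel. Euler's identity $zr^z\Theta=(2t\partial_t+x\cdot\nabla)(r^z\Theta)$ shows that the left-hand side of \eqref{eq:z} controls $|z|\|\Theta\|_{\mathcal H}$. Therefore
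\begin{equation}\label{eq:inj}
\|\Theta\|_{\mathcal H}\le C\|\mathcal P_z\Theta\|_{\mathcal H}
\end{equation}
on each vertical line, uniformly for large $|\operatorname{Im}z|$.

Near any $z_0$, the Lyapunov--Schmidt reduction identifies $\ker\mathcal P_z$ with the kernel of an analytic family of maps on the finite-dimensional space $\ker\mathcal P_{z_0}$. The set where $\mathcal P_z$ is not injective is thus locally the common zero set of analytic functions. It is not all of $\mathbf C$, so it is discrete. If the line $\operatorname{Re}z=\mu$ avoids it, \eqref{eq:inj} holds uniformly on this line, by compactness. The Mellin transform
\[
\hat\Psi_z(t,x)=r^{-z}\int_0^\infty s^{-z}\Psi(s^2t,sx)\frac{\mathrm ds}s
\]
turns $r^2\mathcal P$ into $\mathcal P_z$, and Plancherel's theorem gives \eqref{eq:apriori}.

\emph{Step 3: duality.} Suppose that \eqref{eq:apriori} holds for $\mu=-\alpha-3$, and let $f\in\mathcal Y_\alpha$ vanish outside $\mathcal O$. For $\phi,\psi\in C_c^\infty(\R^4\setminus\{0\})$ and the associated $\Psi$,
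\[
\Big|\int f_1\phi+f_2\cdot\psi\Big|\le\|f\|_{\mathcal Y_\alpha}\|\1_{\mathcal O}\Psi\|_{-\alpha-3}\le C\|f\|_{\mathcal Y_\alpha}\|\1_{\mathcal O}\mathcal P\Psi\|_{-\alpha-5}.
\]
The Riesz representation theorem gives $G=(G_1,G_2,G_3)$, linear in $f$ and vanishing outside $\mathcal O$, such that $\|G\|_\alpha\le C\|f\|_{\mathcal Y_\alpha}$ and the integral equals $\int G\cdot\mathcal P\Psi$. Thus the distributions
\[
\varrho=G_1,\qquad v=r^{-1}G_2-\nabla G_3
\]
solve $L(\varrho,v)=f$ on $\R^4\setminus\{0\}$, and they are supported in $\overline{\mathcal O}$. The vector $(\varrho,\nabla\varrho,v)$ solves the linearization of \eqref{eq:ext}, without pressure, with source $(f_1,\nabla f_1,f_2)$. By (P2) it lies locally in $W_2$. By the closed graph theorem, its $W_2$ norm on $\{1<r<2\}$ is controlled by the $L^2$ norms of $G$ and of the source on $\{\frac12<r<4\}$. Rescaling and summing over dyadic shells gives $\|(\varrho,v)\|_{\mathcal X_\alpha}\le C\|f\|_{\mathcal Y_\alpha}$.
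\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
Fix $\alpha\in(0,1)$ for which Lemma \ref{lem:mellin} holds for $i=1,2$. Let $I$ be $(-T,0)$ or $(0,T)$. Let $\mathcal Y_I\subset\mathcal Y$ consist of the sources that vanish for $t\notin I$, and put
\[
\Phi_I(\zeta)=\1_I(t)\,\mathcal N(Z_\iota+\zeta).
\]
Constants below may depend on $a$ but not on $T$. We use three facts.

(a) \emph{$\|\Phi_I(0)\|_{\mathcal Y}\to0$ as $T\to0$.} Apart from the pressure term, $\mathcal N(Z_\iota)$ is smooth, has compact support in $x$, and vanishes near the $x_n$. The pressure term has compact support in $x$ and is $O(1/\hat r)$. Hence $\mathcal N(Z_\iota)\in\mathcal Y$, and dominated convergence applies.

(b) \emph{On a fixed ball around $0$ in $\mathcal X$, the map $\Phi_I$ is differentiable, with bounded and Lipschitz derivative.} After a dyadic shell $\{\hat r\sim s\}$ is rescaled to unit size, $Z_\iota$ is bounded with all derivatives. The rescaled $(\varrho,\nabla\varrho,v)$ has $W_2$ norm $s^\alpha\epsilon_s$, where $\sum_s\epsilon_s^2\le C\|\zeta\|_{\mathcal X}^2$. This norm controls $\varrho$ in $L^\infty$, and $(\nabla\varrho,v)$ in $L^\infty H^1\cap L^2L^\infty$. Besides the time derivatives, each term in $\mathcal N$ and in the gradient of its first component is a smooth function of $\rho$ times $\nabla^2V$, $V\nabla V$, $V^3$, $\nabla V$, $V^2$ or $V$. Each of these is a smooth map into $L^2$. The same holds on $\{\hat r\sim1\}$, and summation over the shells proves (b). We have also obtained
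\begin{equation}\label{eq:sup}
|\varrho|\le C\hat r^\alpha\|\zeta\|_{\mathcal X},\qquad\sup_t\|\zeta(t)\|_{H^1\times L^2}\le C\|\zeta\|_{\mathcal X}.
\end{equation}

(c) \emph{There are uniformly bounded linear maps $\mathcal S_I:\mathcal Y_I\to\mathcal X$ with $\|D\Phi_I(0)\mathcal S_I-\mathrm{Id}\|\to0$ as $T\to0$. For $I=(0,T)$, $\mathcal S_If$ vanishes for $t<0$.} Let $\mathcal R_0$ solve the Cauchy problem for $L_{\bar Z}$ with zero datum at $t=-1$. It is obtained by applying (P3) to the linearization of \eqref{eq:ext}, which preserves the constraint $w=\nabla\varrho$. For $N=1$ and $x_1=0$ set
\[
\mathcal S_If=\chi_3\,\zeta'+(1-\chi_1)\,\zeta'',\qquad\zeta'=\mathcal R(\chi_2f),\qquad\zeta''=\mathcal R_0\big((1-\chi_2)f\big),
\]
with $\mathcal R^+$ in place of $\mathcal R$ if $I=(0,T)$. For general $N$ we sum the first term over the points, and in the second term we replace $\chi_1,\chi_2$ by the sums of their translates. We have
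\[
L_{Z_\iota}\mathcal S_If-f=[L_{Z_\iota},\chi_3]\zeta'-[L_{\bar Z},\chi_1]\zeta''+(L_{Z_\iota}-L_{\bar Z})\big((1-\chi_1)\zeta''\big).
\]
The right-hand side is supported at distance at least $a/2$ from the points $x_n$. There the densities of $Z_\iota$ and $\bar Z$ differ by $O(T)$ for $t\in I$, so the terms of highest order have coefficients $O(T)$. All other terms entering the $\mathcal Y$ norm involve only $(\varrho,\nabla\varrho,v)$ and their first space derivatives, which are bounded in $L^\infty L^2$. Their norm on $I\times\R^3$ is at most $C\sqrt T\|f\|_{\mathcal Y}$. Finally, the linearized pressure term is bounded by $C(|\nabla\varrho|+|\varrho|/\hat r)$. For any $r_0>0$ its norm is at most $Cr_0^2\|f\|_{\mathcal Y}$ on $\{\hat r\le r_0\}$, and at most $C(r_0)\sqrt T\|f\|_{\mathcal Y}$ on the rest of $I\times\R^3$. This proves (c).

By (b) and (c) there is $\epsilon_0>0$ such that, for small $T$ and $\|\zeta_0\|_{\mathcal X}\le\epsilon_0$, the map
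\[
f\mapsto f-\Phi_I(\zeta_0+\mathcal S_If)
\]
has Lipschitz constant at most $\frac12$ on the ball of radius $\epsilon_0$ in $\mathcal Y_I$. If $\|\Phi_I(\zeta_0)\|_{\mathcal Y}\le\epsilon_0/2$, it has a fixed point, of norm at most $2\|\Phi_I(\zeta_0)\|_{\mathcal Y}$.

We apply this first with $I=(-T,0)$, $\iota=(1,\dots,1)$ and $\zeta_0=0$. We obtain $\zeta^-\in\mathcal X$, which tends to zero with $T$ by (a), such that $Z_\iota+\zeta^-$ is a solution on $(-T,0)$ for every $\iota$. We then apply it for each $\iota$ with $I=(0,T)$ and $\zeta_0=\zeta^-$. By (a) and (b), $\Phi_I(\zeta^-)\to0$. We obtain $\zeta_\iota^+\in\mathcal X$, which vanishes for $t<0$ and tends to zero with $T$. The functions $\zeta_\iota=\zeta^-+\zeta_\iota^+$ have the required properties.
\end{proof}

\section{Proof of the main Theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $h,g$ be given by Theorem \ref{thm:ss}, and let $(\rho,u)=Z_\iota+\zeta_\iota$ be given by Theorem \ref{thm:loc}. We restrict these functions to $|t|\le T_*:=T/2$. A translation in time then gives the interval $[0,2T_*]$ of the statement.

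By \eqref{eq:sup}, the density is bounded above and below for small $T$. Lemma \ref{lem:reg}, applied on rescaled shells and on unit cylinders, shows that the solution is smooth outside the points $(0,x_n)$, and that $V=(\nabla\rho,u)$ satisfies
\begin{equation}\label{eq:point}
|\nabla^lV|\le C_l\,\hat r^{-1-l},\qquad l\ge0 .
\end{equation}
Away from these points we may regard \eqref{eq:ext} as a linear homogeneous system for $(\rho-1,V)\in L^2$, with coefficients bounded together with all derivatives. Summing the squares of the interior estimates over unit cylinders, we find that all derivatives are square integrable there. In particular the state at $t=-T_*$ is a smooth datum, and it does not depend on $\iota$.

Since $|\nabla\rho^i|+|u^i|\le C/|x|$, we have $\|Z_\iota(t)-\bar Z\|_{H^1\times L^2}\le C\sqrt{Na}$ with $C$ independent of $a$. We choose first $a$ and then $T$ small. By \eqref{eq:sup}, the datum is then within $\varepsilon$ of $\bar Z$.

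Condition (i) of Definition \ref{def:FEWS} follows from \eqref{eq:point}. Indeed, $r^{-4}$ is locally integrable on $\R^4$, and $|V|\le C/|x-x_n|$ near $x_n$ gives continuity in $L^2$ at $t=0$ by dominated convergence. The balance laws \eqref{eq:NSK} and \eqref{eq:LE} hold classically outside the singular points. Near these points their densities are $O(\hat r^{-2})$, their fluxes are $O(\hat r^{-3})$, and $\mathbb S:\nabla u=O(\hat r^{-4})$. The set $\{\hat r\le s\}$ has measure $O(s^5)$. Removing it by a cut-off therefore produces an error $O(s)$ in the weak formulations. Hence \eqref{eq:NSK} and \eqref{eq:LE} hold in the sense of distributions. Integrating \eqref{eq:LE} gives equality in \eqref{eq:EI}.

The rescalings of $\zeta_\iota$ at $(0,x_n)$ tend to zero in $L^2_{loc}(\R^4\setminus\{0\})$, and they are locally bounded with all derivatives. Thus the rescalings of $(\rho,u)$ converge smoothly to $Z^{\iota_n}$ on $\R^4\setminus\{0\}$. With \eqref{eq:point} this shows that $\|u(t)\|_{L^\infty}$ is comparable to $|t|^{-1/2}$. It also gives
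\[
\lim_{t\downarrow0}\rho(t,x_n)=\rho^{\iota_n}(1,0),\qquad n=1,\dots,N .
\]
Since $\rho^1(1,0)\ne\rho^2(1,0)$, the $2^N$ solutions are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For \eqref{eq:quantum} we have $5k(1)+3k'(1)=2\kappa^2>0$. So Theorem \ref{thm:general} applies with $h_0=2\nu\rho$ and $g_0=0$, and only \eqref{eq:BD} remains to be shown.

Write $\mathbb S=2\nu\rho\D u+\Xi$. Then $|\Xi|\le C\rho|\D u|$. Since $h\ge\rho/C$ and $g\ge0$, \eqref{eq:EI} gives $\iint\rho|\D u|^2\le CE(0)$. Let $G=\nabla\log\rho$, and let $\mathbf Au$ be the antisymmetric part of $\nabla u$. Multiplying the equation for $u+2\nu G$ by this field, as in \cite{BD}, we obtain for $t\ne T_*$
\begin{multline*}
\frac{\mathrm d}{\mathrm dt}\int\frac12\rho|u+2\nu G|^2+2\kappa^2|\nabla\sqrt\rho|^2+F(\rho)\dd x\\
+2\nu\int\rho|\mathbf Au|^2+\kappa^2\rho|\nabla G|^2+\frac4\gamma|\nabla\rho^{\frac\gamma2}|^2\dd x=-\int\Xi:(\D u+2\nu\nabla G)\dd x .
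\end{multline*}
The differentiated integral is continuous at $T_*$, and it is at most $CE(0)$ initially. The right-hand side is at most $\nu\kappa^2\int\rho|\nabla G|^2+C\int\rho|\D u|^2$. Hence
\[
\iint\rho|\nabla u|^2+\rho|\nabla G|^2+|\nabla\rho^{\frac\gamma2}|^2\le CE(0).
\]
As in \cite{J}, the identity $\int\rho|G|^4=-\int\rho\dive(|G|^2G)$ gives $\int\rho|G|^4\le C\int\rho|\nabla G|^2$. These two integrals control $\int|\nabla^2\sqrt\rho|^2+|\nabla\rho^{1/4}|^4$, and \eqref{eq:BD} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dense}]
Given a finite energy datum, truncate $\sqrt\rho$ from above and from below, then cut off and mollify $\sqrt\rho-1$ and $\sqrt\rho u$. This approximates the datum, in the stated sense, by pairs with $\bar\rho>0$ and $\bar\rho-1,\bar u\in C_c^\infty$. Apply Theorem \ref{thm:main} to such a pair, with $N$ points outside its support. By the construction, the densities $\rho^0$ can be taken bounded above and below uniformly in $\varepsilon$. Convergence in $H^1\times L^2$ as $\varepsilon\to0$ then implies convergence in the stated sense.
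\end{proof}

\end{document}
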